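# Quasilinear equations and the limits of capacitary criteria

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the existence of positive solutions of the Dirichlet problem
$$-\Delta_p u=u^q+\varepsilon\omega\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,$$
on a bounded $C^{1,1}$ domain in $\mathbf R^n$, where $1<p<n$ and $q>p-1$. The finite measure $\omega$ is not assumed to have compact support. We prove that the data for which the problem is solvable for some $\varepsilon>0$ form a convex cone if and only if $p=2$ or $q\le n(p-1)/(n-p)$.

At the critical exponent we obtain an explicit capacitary criterion valid up to the boundary. It holds for every $q$ under a sharp growth condition on $\omega$ at the boundary. If $p\ne2$ and $q$ is supercritical, no capacitary inequality, weighted norm inequality or condition on Wolff potentials characterizes solvability, even in a ball. For $p\neq 2$ we also show that two-sided estimates of Wolff type cannot hold up to the boundary, and that the pointwise criterion of Kalton and Verbitsky fails.

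**Contents**

1. Introduction
2. Wolff potentials and related spaces of measures
3. Boundary estimates and criteria of solvability
4. Oscillating boundary data and thin layers
5. Nonadditivity for superlinear Dirichlet problems

## 1. Introduction

This paper determines how far the known criteria of solvability for superlinear Dirichlet problems extend, up to the boundary, to the $p$-Laplacian $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. We consider
$$-\Delta_pu=u^q+\varepsilon\omega,\quad u\ge0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega. \tag{1.1}$$
Throughout, $\Omega\subset\mathbf R^n$ is a bounded $C^{1,1}$ domain, $1<p<n$, $q>p-1$, and measures are nonnegative. By a solution we mean a renormalized solution [6] which belongs to $L^q(\Omega)$. We denote by $\mathcal Z$ the set of finite measures $\omega$ on $\Omega$ such that (1.1) has a solution for some $\varepsilon>0$. We write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$, $d=\operatorname{diam}\Omega$, and
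$$s=\frac q{p-1},\qquad \gamma=\frac p{q-p+1},\qquad \beta=\gamma q=p+\gamma(p-1),\qquad q_*=\frac{n(p-1)}{n-p}.$$
Note that $\beta<n$ exactly when $q>q_*$.

For $p=2$ the problem is well understood. Adams and Pierre [2] characterized the admissible data of compact support. Kalton and Verbitsky [11] removed the restriction on the support by means of an inequality
$$\int_E\delta\,d\omega\le C\operatorname{Cap}_\Omega(E), \tag{1.2}$$
where $\operatorname{Cap}_\Omega$ is a weighted capacity adapted to the boundary. They also proved that $-\Delta u=\sigma u^q+\varepsilon\omega$ is solvable for some $\varepsilon>0$ if and only if the Green potential $G\omega$ is finite almost everywhere and
$$G[\sigma(G\omega)^q]\le C\,G\omega . \tag{1.3}$$
This pointwise criterion is now known in great generality for linear operators (see [5], [8]).

For $p\ne2$, Grenon [7] showed that $\mathcal Z$ contains every finite measure if $q<q_*$. Necessary conditions for $q\ge q_*$ were found by Bidaut-Véron [3]. Our point of departure is the following theorem of Phuc and Verbitsky. Here
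$$\operatorname{Cap}(E)=\inf\{\|g\|_{s'}^{s'}:\ g\ge0,\ G_p*g\ge1\text{ on }E\},$$
where $G_p$ is the Bessel kernel of order $p$ and $1/s+1/s'=1$.

**Theorem 1.1 [18].** *Suppose that $\omega$ has compact support in $\Omega$. Then $\omega\in\mathcal Z$ if and only if*
$$\omega(E)\le C\operatorname{Cap}(E)\quad\text{for all compact }E\subset\Omega. \tag{1.4}$$

Theorem 1.1 is the quasilinear counterpart of the Adams–Pierre theorem. Without the assumption on the support, (1.4) is sufficient but not necessary. This leaves the problem of finding the counterparts of (1.2) and (1.3).

All criteria of this kind have one feature in common: if two measures satisfy the criterion, so does their sum. This is true of capacitary inequalities, whatever the weight and the set function, and of weighted norm inequalities. It is also true of testing and pointwise conditions built from any monotone homogeneous potential $\mathcal W$ such that
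$$\mathcal W(\mu+\nu)\le C(\mathcal W\mu+\mathcal W\nu). \tag{1.5}$$
Wolff potentials and Havin–Maz'ya potentials satisfy (1.5), with any weights. Our main result identifies exactly when a criterion of this kind exists.

**Theorem 1.2.** *The set $\mathcal Z$ is closed under addition if and only if $p=2$ or $q\le q_*$.*

We now describe the two halves of this theorem. For $R>0$ put $\operatorname{Cap}_R(E)=R^{n-\beta}\operatorname{Cap}(R^{-1}E)$.

**Theorem 1.3.** *Let $\omega$ be a finite measure on $\Omega$ such that*
$$\omega(B(\xi,r))\le Cr^{n-\beta},\qquad \xi\in\partial\Omega,\quad 0<r\le2d. \tag{1.6}$$
*Then $\omega\in\mathcal Z$ if and only if there is a constant $C$ such that*
$$\omega(E)\le C\operatorname{Cap}_{\delta(x)}(E)\quad\text{for all }x\in\Omega\text{ and all compact }E\subset B(x,\delta(x)/2). \tag{1.7}$$
*If $q\le q_*$, then (1.6) holds for every finite measure, so that (1.7) characterizes $\mathcal Z$.*

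For $q<q_*$ condition (1.7) is automatic, and we recover Grenon's theorem. For $q=q_*$ it is strictly weaker than (1.4). Indeed, (1.4) then forces $\omega(B(\xi,r))\le C(\log 1/r)^{1-s'}$ for small $r$, while (1.7) holds for every integrable density bounded by $\delta^{-n}$.

If $q>q_*$ and $\xi\in\partial\Omega$, every density bounded by a multiple of $|x-\xi|^{-\beta}$ satisfies (1.6) and (1.7). The next theorem shows that additivity is lost as soon as this bound is multiplied by an unbounded factor.

**Theorem 1.4.** *Let $p\ne2$ and $q>q_*$. Let $\Theta$ be a positive nonincreasing function on $(0,\infty)$ with $\Theta(0+)=\infty$. There are a point $\xi\in\partial\Omega$, an integer $\kappa=\kappa(p)$, and nonnegative functions $\omega_1,\dots,\omega_\kappa\in L^1(\Omega)$ with the following properties.*

*(1) Each $\omega_k$ belongs to $\mathcal Z$, and $\omega_k(x)\le\Theta(|x-\xi|)\,|x-\xi|^{-\beta}$.*

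*(2) For no $\varepsilon>0$ is there a nonnegative $p$-superharmonic function $u$ in $\Omega$ with*
$$-\Delta_pu\ge u^q+\varepsilon(\omega_1+\dots+\omega_\kappa).$$

No boundary condition or global integrability is imposed in (2). Thus the failure of additivity does not depend on the notion of solution.

The same obstruction is present without the source term. If a finite measure $\mu$ does not charge sets of $p$-capacity zero, let $P\mu$ be the unique renormalized solution of $-\Delta_pu=\mu$ with zero boundary values. For $p=2$ this is $G\mu$.

**Theorem 1.5.** *Let $p\neq2$.*

*(1) There are nonnegative $f,g\in L^1(\Omega)$ such that $Pf$ and $Pg$ are bounded, while $P(f+g)$ is not.*

*(2) For every $q>p-1$ there are $0\le\sigma\in L^1(\Omega)$ and a finite measure $\omega\in W^{-1,p'}(\Omega)$ such that*
$$P[\sigma(P\omega)^q]\le C\,P\omega, \tag{1.8}$$
*but $-\Delta_pu=\sigma u^q+\varepsilon\omega$ has no nonnegative renormalized solution $u\in L^q(\sigma\,dx)$ with zero boundary values, for any $\varepsilon>0$.*

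By (1), no potential with property (1.5) satisfies $c\,\mathcal W\mu\le P\mu\le C\,\mathcal W\mu$ in $\Omega$ for all $\mu$. Hence the two-sided estimates of Kilpeläinen and Malý [13] have no analogue up to the boundary. This is in contrast with $\mathbf R^n$, where such estimates lead to complete criteria with general coefficients [18], [19].

Let us comment on the methods. In Sections 2 and 3 we follow the plan of [11] and look for a space of measures which is invariant under the nonlinear map defined by the equation. The interior estimates, collected in Section 2, are essentially known. The new step, in Section 3, is an estimate of $u^q$ near the boundary. There we do not use a Green function or a boundary Harnack principle. Instead we compare the energy of a single truncation of $u$ with the slopes of $u$ along normal lines.

In Sections 4 and 5 the starting point is the failure of the mean value property for periodic $p$-harmonic functions, due to Wolff [20] and Lewis [14]. Llorente, Manfredi and Wu [15] combined translates of Wolff's function at lacunary frequencies to show that $p$-harmonic measure is not subadditive, and we borrow this idea from them. We use it to cut a sequence of thin layers of mass into $\kappa$ pieces. Each piece has a potential bounded independently of the number of layers, while the contributions of the whole layers add up.

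For $p\ne2$ and $q>q_*$ we do not describe $\mathcal Z$ outside the class (1.6); Theorem 1.4 shows that any such description must be nonadditive. We also leave open whether (1.8) is necessary for solvability when $p\ne2$.

## 2. Wolff potentials and related spaces of measures

In this section we collect the interior estimates and prove the necessity part of Theorem 1.3. Measures on $\Omega$ are extended by zero, $\mu_E$ is the restriction of $\mu$ to $E$, and $T_ku=\min(u,k)$. The truncated Wolff potential is
$$W^r\mu(x)=\int_0^r\left(\frac{\mu(B(x,t))}{t^{n-p}}\right)^{1/(p-1)}\frac{dt}t .$$

If $u\ge0$ is $p$-superharmonic in $B(x,3r)$ and $\mu=-\Delta_pu$, then by [13]
$$c\,W^r\mu(x)\le u(x)\le C\inf_{B(x,r)}u+C\,W^{2r}\mu(x). \tag{2.1}$$
The lower bound implies that, if $B$ is a ball of radius $r$ and $u\geq 0$ is $p$-superharmonic in $10B$, then
$$\mu(B)\le Cr^{n-p}\big(\inf_Bu\big)^{p-1}. \tag{2.2}$$

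Let $u$ be a renormalized solution of $-\Delta_pu=\mu$ with zero boundary values, where $\mu$ is a finite measure. We always take its $p$-superharmonic representative. We shall use the following properties.

**(R1)** [6] We have $T_ku\in W_0^{1,p}(\Omega)$ and $|\nabla u|^{p-1}\in L^1(\Omega)$. If $\eta\in C_c^\infty(\mathbf R^n)$, $0\le\eta\le1$, and $\psi:[0,\infty)\to[0,1]$ is Lipschitz with $\psi(0)=0$, then
$$\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla\big(\eta^p\psi(T_ku)\big)\,dx\le\mu(\operatorname{supp}\eta).$$

**(R2)** [18] We have $u\le CW^{2d}\mu$. If $\nu\ge\mu$ is finite, there is a renormalized solution $v\ge u$ with datum $\nu$.

**(R3)** [6] If $g_i\to g$ in $L^1(\Omega)$, any sequence of solutions with data $g_i+\mu$ has a subsequence converging a.e. to a solution with datum $g+\mu$.

**(R4)** [4], [6] For data which do not charge sets of $p$-capacity zero, the solution is unique and depends monotonically on the datum.

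For a measure $\mu$ on $\mathbf R^n$, let $[\mu]_R$ be the least constant such that $\mu(E)\le[\mu]_R\operatorname{Cap}_R(E)$ for all compact $E$. This quantity is monotone and subadditive in $\mu$. If $\mu^R(E)=R^{\beta-n}\mu(RE)$, then
$$[\mu]_R=[\mu^R]_1,\qquad W^1\mu^R(x)=R^\gamma\,W^R\mu(Rx).$$
Thus all statements reduce to $R=1$.

The following known result combines Wolff's inequality [9] with the testing theorem of Kerman and Sawyer [12]. See [17] and [18, Sections 3 and 5].

**Proposition 2.1.** *For every Borel set $E$,*
$$\int_{\mathbf R^n}(W^R\mu_E)^q\,dx\le C[\mu]_R^{s-1}\mu(E). \tag{2.3}$$
*Conversely, if $\int_Q(W^1\mu_Q)^q\,dx\le A\mu(Q)$ for all dyadic cubes $Q$ of side at most $1$, then $[\mu]_1^{s-1}\le CA$.*

Taking $E$ to be a ball in (2.3), we obtain
$$\mu(B(x,t))\le C[\mu]_R\,t^{n-\beta},\qquad 0<t\le2R. \tag{2.4}$$
The next statement is also essentially contained in [17], [18]. We include the proof, which is an integration by parts of the type used in [11].

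**Proposition 2.2.** *If $[\mu]_R\le1$, then $[(W^R\mu+R^{-\gamma})^q\,dx]_R\le C$.*

*Proof.* Let $R=1$, $w=W^1\mu+1$ and $d\nu=w^qdx$. Fix $x$, and for $0<t\le 1$ put
$$Y(t)=1+\int_t^1\left(\frac{\mu(B(x,\tau))}{\tau^{n-p}}\right)^{1/(p-1)}\frac{d\tau}\tau .$$
By (2.4), $Y(t)\le Ct^{-\gamma}$, and $w\le W^1\mu_{B(x,2t)}+CY(t)$ on $B(x,t)$. Hence (2.3) gives
$$\nu(B(x,t))\le C\mu(B(x,2t))+Ct^nY(t)^q .$$
It follows that
$$W^1\nu(x)\le Cw(x)+C\int_0^1t^{p'}Y(t)^s\,\frac{dt}t .$$
Since $\gamma(s-1)=p'$, we have $t^{p'}Y^{s-1}\le C$. Integrating by parts, we bound the last integral by $C+C\int_0^1|Y'|\,dt\le Cw(x)$.

Thus $W^1\nu\le Cw$, so that $\int_Q(W^1\nu_Q)^qdx\le C\nu(Q)$ for every cube $Q$. Now apply Proposition 2.1. ∎

For a measure $\mu$ on $\Omega$ we set $B_x=B(x,\delta(x)/2)$ and
$$[\mu]=\sup_{x\in\Omega}\,[\mu_{B_x}]_{\delta(x)},\qquad \|\mu\|=[\mu]+\sup_{\xi\in\partial\Omega,\ 0<r\le2d}\frac{\mu(B(\xi,r))}{r^{n-\beta}} .$$
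Condition (1.7) says that $[\omega]<\infty$, and (1.6) and (1.7) together say that $\|\omega\|<\infty$. The capacities $\operatorname{Cap}_R$ and $\operatorname{Cap}_{R'}$ are comparable when $R$ and $R'$ are (see [1]). By a covering argument, replacing $B_x$ by $B(x,\delta(x)/8)$ changes $[\mu]$ by at most a constant factor.

**Proposition 2.3.** *If $u\ge0$ is $p$-superharmonic in $\Omega$ and $\mu=-\Delta_pu\ge u^q$, then $[\mu]\le C$. In particular, every $\omega\in\mathcal Z$ satisfies (1.7).*

*Proof.* Fix $x\in\Omega$. The dilation $u\mapsto R^\gamma u(R\,\cdot)$ preserves the hypothesis, so we may assume that $\delta(x)=20\sqrt n$. Let $Q_0$ be a dyadic unit cube meeting $B_x$. By (2.1), $W^1\mu\le Cu$ on $Q_0$. For every dyadic cube $Q\subset Q_0$ we therefore have
$$\int_Q(W^1\mu_Q)^qdx\le C\int_Qu^qdx\le C\mu(Q).$$
Proposition 2.1 gives $[\mu_{Q_0}]_1\le C$. A bounded number of such cubes cover $B_x$. ∎

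## 3. Boundary estimates and criteria of solvability

The sufficiency part of Theorem 1.3 rests on the following estimate.

**Theorem 3.1.** *If $u$ is a renormalized solution of $-\Delta_pu=\mu$ with zero boundary values, then $\|u^q\,dx\|\le C\|\mu\|^s$.*

By homogeneity we may assume that $\|\mu\|\le1$. We keep this assumption until the theorem is proved.

We begin with some preliminary bounds. We have
$$\mu(B(x,t))\le Ct^{n-\beta},\qquad x\in\overline\Omega,\quad 0<t\le5d. \tag{3.1}$$
For $t\le\delta(x)/2$ this is (2.4). Otherwise $B(x,t)$ lies in a ball of radius $3t$ centered on $\partial\Omega$. By (R2) and (3.1),
$$u\le C(W^r\mu+r^{-\gamma}),\qquad 0<r\le d. \tag{3.2}$$

Fix $\tau$ with $p-1<\tau<q_*$. By Fubini's theorem, for $t\le r$,
$$\int_{B(x,4r)}\left(\frac{\mu(B(y,t))}{t^{n-p}}\right)^{\tau/(p-1)}dy\le C\mu(B(x,5r))^{\tau/(p-1)}\,t^{\,n-(n-p)\tau/(p-1)} .$$
The exponent of $t$ is positive. Summing over $t=2^{-j}r$ and using (3.1) and (3.2), we get
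$$\int_{B(x,4r)\cap\Omega}u^\tau dy\le Cr^{n-\gamma\tau},\qquad x\in\overline\Omega,\quad0<r\le d. \tag{3.3}$$
In particular,
$$m(x):=\inf_{B(x,\delta(x)/8)}u\le C\delta(x)^{-\gamma}. \tag{3.4}$$

This pointwise bound is not enough, because $\delta^{-\beta}$ is not integrable. The next two lemmas supply the missing decay.

**Lemma 3.2.** *Let $\xi\in\partial\Omega$, $0<r\le d$ and $K=r^{-\gamma}$. Then*
$$\frac1K\int_{B(\xi,3r)\cap\Omega}\left(\frac{T_Ku}\delta\right)^pdx\le Cr^{n-\beta}.$$

*Proof.* Choose $\eta\in C_c^\infty(B(\xi,4r))$ with $0\le\eta\le1$, $\eta=1$ on $B(\xi,3r)$ and $|\nabla\eta|\le C/r$. Define $\theta>0$ by $(1+\theta)(p-1)=\tau$, and let $\psi(t)=1-(1+t/K)^{-\theta}$. Letting $k\to\infty$ in (R1), we obtain
$$\int_\Omega\eta^p\psi'(u)|\nabla u|^pdx\le\mu(B(\xi,4r))+p\int_\Omega\eta^{p-1}|\nabla u|^{p-1}|\nabla\eta|\,dx<\infty .$$
By Young's inequality, (3.1) and (3.3), the left-hand side is at most
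$$Cr^{n-\beta}+C\int_\Omega|\nabla\eta|^p\psi'(u)^{1-p}dx\le Cr^{n-\beta}+Cr^{-p}K^{p-1}\int_{B(\xi,4r)\cap\Omega}\Big(1+\frac uK\Big)^\tau dx\le Cr^{n-\beta}.$$
Since $\psi'\ge c/K$ on $[0,K]$ and $K^{p-1}r^{n-p}=r^{n-\beta}$, it follows that
$$\int_\Omega|\nabla(\eta\,T_Ku)|^pdx\le CKr^{n-\beta}.$$
It remains to apply Hardy's inequality to $\eta\,T_Ku\in W_0^{1,p}(\Omega)$. ∎

Let $N(\zeta)$ be the inner unit normal at $\zeta\in\partial\Omega$, and write $\zeta_t=\zeta+tN(\zeta)$. There is $t_0>0$ such that $(\zeta,t)\mapsto\zeta_t$ is bi-Lipschitz on $\partial\Omega\times[0,t_0]$ and $\delta(\zeta_t)=t$ there.

**Lemma 3.3.** *Let $\zeta\in\partial\Omega$, $0<r\le t_0$ and $K=r^{-\gamma}$. Then*
$$\int_0^rm(\zeta_t)^q\,dt\le r^{1-\beta}+\frac CK\int_0^r\left(\frac{T_Ku(\zeta_t)}t\right)^pdt .$$

*Proof.* The points at which $m(\zeta_t)<K$ contribute at most $K^qr=r^{1-\beta}$. Let $I=\{t\in(0,r):m(\zeta_t)\ge K\}$, which we may assume nonempty, and put
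$$F=\sup_{t\in I}\frac{m(\zeta_t)}t .$$

Take $t\in I$ and let $a=m(\zeta_t)/t$. Compare $u$ with a radial $p$-harmonic function in the annulus $t/9<|y-\zeta_t|<t$. This gives $u(\zeta_{t'})\ge c\,a\,t'$ for $0<t'\le t$, where $0<c\le1$. Since $K/a\le t$, we have $T_Ku(\zeta_{t'})\ge c\,a\,t'$ for $0<t'<K/a$. Integrating over this interval and taking the supremum over $t\in I$, we find that
$$\frac1K\int_0^r\left(\frac{T_Ku(\zeta_{t'})}{t'}\right)^pdt'\ge c^pF^{p-1}.$$

On the other hand, by (3.4),
$$\int_Im(\zeta_t)^q\,dt\le\int_0^\infty\min(Ft,\,Ct^{-\gamma})^q\,dt=C'F^{(\beta-1)/(1+\gamma)} .$$
Since $\beta-1=(p-1)(1+\gamma)$, the last exponent equals $p-1$. ∎

*Proof of Theorem 3.1.* If $y\in B(x,\delta(x)/8)$, then $B(y,\delta(y)/4)\subset B_x$. Hence (2.1) gives
$$u(y)\le Cm(y)+CW^{\delta(x)}\mu_{B_x}(y),\qquad y\in B(x,\delta(x)/8). \tag{3.5}$$
By (3.4) and Proposition 2.2, $[u^qdx]\le C$.

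Now let $\xi\in\partial\Omega$ and $r\le t_0$. Cover $B(\xi,r)\cap\Omega$ by balls $B(x,\delta(x)/8)$, with $x\in B(\xi,r)\cap\Omega$, in such a way that the balls $B_x$ have bounded overlap. By (3.5) and (2.3),
$$\int_{B(\xi,r)\cap\Omega}u^qdx\le C\int_{B(\xi,r)\cap\Omega}m^qdx+C\mu(B(\xi,2r)).$$
The set $\{\zeta_t:\ \zeta\in\partial\Omega\cap B(\xi,2r),\ 0<t<r\}$ contains $B(\xi,r)\cap\Omega$ and is contained in $B(\xi,3r)$. Integrate Lemma 3.3 over $\partial\Omega\cap B(\xi,2r)$ and apply Lemma 3.2. We obtain
$$\int_{B(\xi,r)\cap\Omega}u^qdx\le Cr^{n-\beta}.$$
The case $t_0<r\le2d$ follows by covering $\Omega$ with finitely many small boundary balls and interior balls. ∎

*Proof of Theorem 1.3.* Necessity is Proposition 2.3.

Conversely, suppose that $\|\omega\|<\infty$. Starting from $u_0=0$, use (R2) to choose renormalized solutions $u_{i+1}\ge u_i$ of
$$-\Delta_pu_{i+1}=u_i^q+\varepsilon\omega .$$
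Let $a_i=\|u_i^q\,dx\|$. By Theorem 3.1, $a_{i+1}\le C(a_i+\varepsilon\|\omega\|)^s$. Since $s>1$, induction gives $a_i\le\varepsilon\|\omega\|$ for all $i$ if $\varepsilon$ is small. In particular all the data are finite measures, and $u_i$ increases to a function $u\in L^q(\Omega)$. By (R3), $u$ solves (1.1).

Finally, if $q\le q_*$, then $\beta\ge n$, and (1.6) holds for every finite measure. ∎

## 4. Oscillating boundary data and thin layers

From now on $p\ne2$. We write $x=(x',x_n)$ and work in the half-ball
$$D=\{|x|<1,\ x_n>0\}.$$
For $0\le f\in L^\infty(D)$ and $\varphi\in C(\partial D)$, let $S(f,\varphi)\in C(\overline D)\cap W^{1,p}_{\rm loc}(D)$ be the solution of $-\Delta_pu=f$ with boundary values $\varphi$. It is monotone in $f$ and $\varphi$, and $S(f,\varphi+c)=S(f,\varphi)+c$.

We use the standard regularity theory (see [10], [16]). A uniformly bounded family of solutions with uniformly bounded right-hand sides is equicontinuous in the interior. It is also equicontinuous at each boundary point at which the boundary data are equicontinuous. Locally uniform limits are again solutions, provided the right-hand sides converge.

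We also need a pasting rule. If $w_1,w_2\in W^{1,p}_{\rm loc}$ are continuous and $-\Delta_pw_i\ge g_i\in L^1_{\rm loc}$, then
$$-\Delta_p\min(w_1,w_2)\ge g_1\chi_{\{w_1<w_2\}}+g_2\chi_{\{w_1\ge w_2\}}. \tag{4.1}$$
To see this, let $\theta_\varepsilon=\min\{(w_2-w_1)_+/\varepsilon,\,1\}$, and test the two inequalities with $\eta\theta_\varepsilon$ and $\eta(1-\theta_\varepsilon)$, where $0\le\eta\in C_c^\infty$. Add them, drop the term containing $\nabla\theta_\varepsilon$ by monotonicity, and let $\varepsilon\to0$.

The assumption $p\ne2$ enters only through the following theorem, proved by Wolff for $p>2$ and by Lewis for $1<p<2$.

**Theorem 4.1 [20], [14].** *There is a bounded Lipschitz function $\Phi(t,y)$ on $\mathbf R\times[0,\infty)$ which is $p$-harmonic for $y>0$, has period $1$ in $t$, tends to $0$ uniformly as $y\to\infty$, and satisfies $\int_0^1\Phi(t,0)\,dt\ne0$.*

Put $\phi(t)=\Phi(t,0)$. Changing the sign if necessary, we assume that $\phi$ has positive mean. If $\kappa$ is large, the Riemann sums $\sum_{k=1}^\kappa\phi(t+k/\kappa)$ have a positive lower bound. We fix such a $\kappa$. After multiplying $\Phi$ by a small positive constant, we have $|\phi|\le1/2$ and
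$$\sum_{k=1}^\kappa\log\big(1+\phi(t+k/\kappa)\big)\ge c_0>0,\qquad t\in\mathbf R. \tag{4.2}$$

**Lemma 4.2.** *Let $\lambda\ge0$. Let $U$ be bounded and continuous on $\overline{\mathbf R^n_+}$, $p$-harmonic in $\mathbf R^n_+$, and equal to $\lambda\phi(x_1)$ on the boundary. Then $U(x)\le\lambda\Phi(x_1,x_n)$.*

*Proof.* Let $L=\sup|U|$, and let $\mathcal U$ be the family of all functions which satisfy the hypotheses and are bounded by $L$ in absolute value.

In the half-ball $RD$, solve the Dirichlet problem with continuous data which lie between $\lambda\phi(x_1)$ and $L$, equal $L$ on the hemisphere, and equal $\lambda\phi(x_1)$ on the disc $|x'|\le R-1$. The solution dominates every member of $\mathcal U$. Along a sequence $R\to\infty$ these solutions converge to a member $U^*$ of $\mathcal U$, which is therefore the largest one. Consequently $U^*$ is invariant under all horizontal translations preserving the boundary data. Thus it depends only on $(t,y)=(x_1,x_n)$ and has period $1$ in $t$.

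Let $V=\lambda\Phi$ and $\varepsilon>0$. Test both equations, over one period, with $(U^*-V-\varepsilon)_+\zeta(y)$, where $\zeta=1$ on $[0,R]$, $\zeta=0$ on $[2R,\infty)$, $0\le\zeta\le1$ and $|\zeta'|\le C/R$. The interior gradient estimate gives $|\nabla U^*|+|\nabla V|\le C/y$. Hence
$$\int_{\{U^*>V+\varepsilon,\ y<R\}}\big(|\nabla U^*|^{p-2}\nabla U^*-|\nabla V|^{p-2}\nabla V\big)\cdot\nabla(U^*-V)\,dt\,dy\le CR^{1-p}.$$
Letting $R\to\infty$, we see that $(U^*-V-\varepsilon)_+$ is constant. It vanishes at $y=0$, so $U\le U^*\le V+\varepsilon$. ∎

For $0<\rho<1/8$ and $0<\tau<\rho$ we put
$$\Pi_\tau=\{x\in\overline D:\ |x'|<2\rho,\ x_n<\tau\}.$$
The next lemma is a version, in the form we need, of the two-scale lemma in [20].

**Lemma 4.3.** *Let $0\le f\in L^\infty(D)$, $\psi\in C(\partial D)$ and $\theta\in\mathbf R$. Let $0\le a\in C(\partial D)$ have compact support in the disc $\{x_n=0,\ |x'|<2\rho\}$. Put*
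$$u=S(f,\psi),\qquad u_T=S\big(f,\ \psi+a\,\phi(Tx_1+\theta)\big).$$
*Given $\eta>0$ and $\tau$, we have $u_T\le u+\eta$ on $\overline D\setminus\Pi_\tau$ for all large $T$.*

*Proof.* By comparison, $|u_T-u|\le\|a\|_\infty$. Choose $Y>0$ so that $\|a\|_\infty|\Phi(\cdot,Y)|\le\eta/2$. It suffices to prove the inequality, for large $T$, on the set
$$\Gamma_T=\{x\in\overline D:\ x_n=Y/T\}\cup\{x\in\overline D:\ x_n\le Y/T,\ |x'|\ge2\rho\}.$$
Indeed, $u_T=u$ on the hemisphere, so the comparison principle then gives the inequality in $D\cap\{x_n>Y/T\}$.

Suppose that it fails at points $x_T\in\Gamma_T$ along a sequence $T\to\infty$. We may assume that $x_T\to\xi$, where $\xi_n=0$. Then $u(x_T)\to\psi(\xi)$. If $\xi\notin\operatorname{supp}a$, equicontinuity at $\xi$ gives $u_T(x_T)\to\psi(\xi)$, a contradiction.

If $\xi\in\operatorname{supp}a$, then $x_T$ has height $Y/T$ for large $T$. Choose $\xi_T$ in the plane $x_n=0$ with $|\xi_T-x_T|\le(Y+1)/T$ and $T(\xi_T)_1+\theta\in\mathbf Z$. The functions $z\mapsto u_T(\xi_T+z/T)$ are uniformly bounded, and their right-hand sides are $O(T^{-p})$. Their boundary values converge locally uniformly to $\psi(\xi)+a(\xi)\phi(z_1)$. A subsequence therefore converges locally uniformly on $\overline{\mathbf R^n_+}$ to a bounded $p$-harmonic function with these boundary values. By Lemma 4.2 the limit is at most $\psi(\xi)+a(\xi)\Phi(z_1,z_n)$. Along this subsequence $\limsup u_T(x_T)\le\psi(\xi)+\eta/2$, again a contradiction. ∎

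We now pass from boundary data to masses. Consider the layers
$$\Lambda_h=\{|x'|<\rho,\ h<x_n<2h\}.$$
The density $h^{-p}\chi_{\Lambda_h}$ raises a supersolution by a fixed positive amount, independently of $h$. Nevertheless it can be cut into $\kappa$ pieces, each of which has almost no effect away from the layer.

**Proposition 4.4.** *Let $\varphi\in C(\partial D)$ with $0\le\varphi\le A$. There is $M=M(A,p)$ with the following property. Let $0\le F_k\in L^\infty(D)$ and $u_k=S(F_k,\varphi)$ for $1\le k\le\kappa$, and let $\eta>0$ and $\tau$ be given. For all sufficiently small $h$ there is a partition of $\Lambda_h$ into Borel sets $E_1,\dots,E_\kappa$ such that the functions $\tilde u_k=S(F_k+h^{-p}\chi_{E_k},\varphi)$ satisfy*
$$\tilde u_k\le u_k+\eta\ \text{ on }\overline D\setminus\Pi_\tau,\qquad \tilde u_k\le u_k+M\ \text{ on }\overline D. \tag{4.3}$$

*Proof.* The function $\ell(x)=A+\lambda\sqrt{x_n/h}$ satisfies
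$$-\Delta_p\ell=\frac{p-1}2\Big(\frac\lambda2\Big)^{p-1}h^{-p}\Big(\frac{x_n}h\Big)^{-(p+1)/2}. \tag{4.4}$$
Fix $\lambda=\lambda(p)$ so that this is at least $2h^{-p}$ for $x_n\le2h$. Put $M=A+2\lambda+1$.

Choose $\chi\in C(\partial D)$ with $0\le\chi\le1$, compactly supported in the disc $\{x_n=0,\ |x'|<2\rho\}$, and equal to $1$ on the disc $\{x_n=0,\ |x'|\le\rho\}$. Choose an integer $N\ge1$ with $(\eta/2)e^{Nc_0/\kappa}\ge M$. Define
$$g_{k,0}=\frac\eta2\chi,\qquad g_{k,j}=g_{k,j-1}\big(1+\phi(T_jx_1+k/\kappa)\big),\quad 1\le j\le N .$$
By Lemma 4.3 we can choose $T_1,\dots,T_N$ successively so that, for every $k$,
$$S(F_k,\varphi+g_{k,j})\le S(F_k,\varphi+g_{k,j-1})+\frac\eta{2N}\quad\text{on }\overline D\setminus\Pi_\tau .$$
Also $S(F_k,\varphi+g_{k,0})\le u_k+\eta/2$. Hence the functions
$$v_k=S\big(F_k,\ \varphi+\min(g_{k,N},M)\big)$$
satisfy both inequalities in (4.3).

By (4.2), on the disc $|x'|\le\rho$ we have
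$$\prod_{k=1}^\kappa g_{k,N}\ge(\eta/2)^\kappa e^{Nc_0}\ge M^\kappa .$$
Thus $\max_kv_k\ge M$ on this disc. By continuity, $\max_kv_k>M-1$ on $\Lambda_h$ if $h$ is small. Partition $\Lambda_h$ so that $v_k>M-1$ on $E_k$. Then $\ell<v_k$ on $E_k$.

On the set $\{\ell\le v_k\}$ the ratio $x_n/h$ is bounded independently of $h$. By (4.4), if $h$ is small, $-\Delta_p\ell\ge2\|F_k\|_\infty$ on this set. Since also $-\Delta_p\ell\ge2h^{-p}$ on $E_k$, (4.1) gives
$$-\Delta_p\min(v_k,\ell)\ge F_k+h^{-p}\chi_{E_k}\quad\text{in }D .$$
Moreover $\min(v_k,\ell)\ge\varphi$ on $\partial D$. By comparison, $\tilde u_k\le v_k$. ∎

Repeating this step gives the main result of the section.

**Theorem 4.5.** *Let $A>1$. There are constants $\rho\in(0,1/8)$, $C_0$ and $c>0$, depending only on $n,p,A$, with the following property. Put $B_*=B(\rho e_n/4,\ \rho/100)$. For every integer $J\ge1$ there are $h>0$, bounded nonnegative functions $f_1,\dots,f_\kappa$ supported in $\{|x'|\le\rho,\ 2h\le x_n\le\rho/50\}$, and functions $U_1,\dots,U_\kappa\in C(\overline D)\cap W^{1,p}_{\rm loc}(D)$ such that:*

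*(1) $-\Delta_pU_k=1+f_k$ and $0\le U_k\le C_0$ in $D$;*

*(2) $U_k=A$ on $\overline D\cap\{|x|=1\}$, and $U_k<1$ on $\overline D\cap\{|x|=4\rho\}$;*

*(3) if $u\ge0$ is $p$-superharmonic in $D\cap\{x_n>h\}$ and $-\Delta_pu\ge f_1+\dots+f_\kappa$ there, then $u\ge cJ$ on $B_*$.*

*Proof.* Let $\varphi(x)=A|x|$ and $U=S(1,\varphi)$. Since $U(0)=0$, we can fix $\rho<1/8$ so that $U<1/2$ on $\overline D\cap\{|x|\le4\rho\}$.

Let $H=S(0,1-|x|)$. This function is positive in $D$, and $H(0)=1$. Choose $h_0\le\rho/(100J)$ so small that
$$H(te_n)\ge1-1/J\quad\text{for }0\le t\le16Jh_0/\rho. \tag{4.5}$$

Starting from $u_{k,0}=U$, apply Proposition 4.4 successively $J$ times. At step $j$ take $\eta=2^{-j-2}$, and take $\tau=\tau_j$ so small that $u_{k,j-1}\le A+1$ on $\Pi_{\tau_j}$ for every $k$. This is possible because $u_{k,j-1}$ is continuous and has boundary values $\varphi$. We obtain $h_j\le h_{j-1}/4$, a partition $(E_{k,j})_k$ of $\Lambda_{h_j}$, and
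$$u_{k,j}=S\Big(1+\sum_{i\le j}h_i^{-p}\chi_{E_{k,i}},\ \varphi\Big).$$
By (4.3),
$$\max u_{k,j}\le\max\big\{\max u_{k,j-1}+2^{-j-2},\ A+1+M\big\}.$$
Put $f_k=\sum_{j\le J}h_j^{-p}\chi_{E_{k,j}}$, $U_k=u_{k,J}$ and $h=h_J/2$. Then (1) holds with $C_0=\max U+A+M+2$. The sphere $|x|=4\rho$ misses every $\Pi_{\tau_j}$, so $U_k\le U+1/4$ on it. This proves (2).

To prove (3), note that $\sum_kf_k=\sum_jh_j^{-p}\chi_{\Lambda_{h_j}}$. Let
$$\rho_j=\frac\rho2+\frac{j\rho}{4J},\qquad \Sigma_j=\{|x'|\le\rho_j,\ x_n=3h_j/2\},\qquad a_j=\inf_{\Sigma_j}u .$$
If $x\in\Sigma_j$, then $B=B(x,h_j/2)\subset\Lambda_{h_j}$. The lower bound in (2.1), applied to $u-\inf_Bu$, gives
$$u(x)\ge\inf_Bu+c_1,\qquad c_1=c_1(n,p)>0. \tag{4.6}$$
In particular $a_J\ge c_1$.

Let $j<J$ and $y\in B$. The upper half-ball of radius $\rho/(8J)$ centered at $(y',3h_{j+1}/2)$ has its base in $\Sigma_{j+1}$. The point $y$ lies on its axis, at height at most $2h_j$ above the base. Compare $u$ in this half-ball with a rescaled copy of $a_{j+1}H$. By (4.5), $u(y)\ge(1-1/J)a_{j+1}$. Together with (4.6) this gives
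$$a_j\ge(1-1/J)a_{j+1}+c_1 .$$
Consequently $a_1\ge c_1J\big(1-(1-1/J)^J\big)\ge c_1J/2$.

Finally, compare $u$ with a rescaled copy of $a_1H$ in the upper half-ball of radius $\rho/2$ centered at $(0,3h_1/2)$. After rescaling, $B_*$ lies in a fixed compact subset of $D$. Hence $u\ge cJ$ on $B_*$. ∎

## 5. Nonadditivity for superlinear Dirichlet problems

We now place rescaled copies of the functions from Theorem 4.5 near a boundary point of $\Omega$.

Choose coordinates so that $0\in\partial\Omega$ and $\Omega\subset\mathbf R^n_+$. This is possible at any boundary point which has a supporting hyperplane. The hyperplane is then tangent to $\partial\Omega$, so for every $h>0$
$$\{|x|<3r,\ x_n>hr\}\subset\Omega\quad\text{for all small }r. \tag{5.1}$$

Let $A=3^\gamma+1$. For $j=1,2,\dots$ apply Theorem 4.5 with $J=j$, and denote the resulting objects by $h^{(j)}$, $f_k^{(j)}$ and $U_k^{(j)}$. Choose radii $r_j$ with $r_{j+1}<r_j/3$ so that (5.1) holds for $h=h^{(j)}$ and $r=r_j$. We remain free to take each $r_j$ as small as we wish. Put
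$$z_j=2r_je_1,\qquad D_j=z_j+r_jD,\qquad B_j=z_j+r_jB_* .$$
The closures of the $D_j$ are disjoint, $r_j\le|x|\le3r_j$ on $D_j$, and $10B_j\subset\Omega$.

We use one of two background functions, $b\equiv1$ or $b(x)=|x|^{-\gamma}$. In either case let $t_j=\min_{\overline{D_j}}b$, so that $t_j\le b<At_j$ on $\overline{D_j}$. For $x\in D_j$ define
$$\omega_k(x)=t_j^{p-1}r_j^{-p}f_k^{(j)}\Big(\frac{x-z_j}{r_j}\Big),\qquad V_{k,j}(x)=t_jU_k^{(j)}\Big(\frac{x-z_j}{r_j}\Big),$$
and let $\omega_k=0$ outside $\bigcup_jD_j$. By (5.1), $\omega_k$ vanishes outside $\Omega$. Define $w_k$ on $\mathbf R^n_+$ by
$$w_k=\begin{cases}V_{k,j}&\text{in }D_j\cap B(z_j,4\rho r_j),\\ \min(V_{k,j},b)&\text{in }D_j\setminus B(z_j,4\rho r_j),\\ b&\text{outside }\bigcup_jD_j.\end{cases}$$

**Lemma 5.1.** *(1) The function $w_k$ is continuous, belongs to $W^{1,p}_{\rm loc}(\mathbf R^n_+)$, and satisfies $0\le w_k\le Cb$. Moreover $-\Delta_pw_k\ge\omega_k+g_k$, where $g_k=t_j^{p-1}r_j^{-p}$ on the part of $D_j$ where $w_k=V_{k,j}$, and $g_k=-\Delta_pb$ elsewhere.*

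*(2) If $u\ge0$ is $p$-superharmonic in $\Omega$ and $-\Delta_pu\ge\varepsilon(\omega_1+\dots+\omega_\kappa)$, then*
$$\inf_{B_j}u\ge c\,\varepsilon^{1/(p-1)}\,j\,t_j .$$

*Proof.* By Theorem 4.5(2), $V_{k,j}<b$ near the hemisphere $|x-z_j|=4\rho r_j$, and $V_{k,j}>b$ near the hemisphere $|x-z_j|=r_j$. Thus $w_k$ coincides locally with $V_{k,j}$, with $b$, or with their minimum. Also $\omega_k=0$ on $D_j\setminus B(z_j,3\rho r_j)$. Statement (1) now follows from Theorem 4.5(1) and (4.1).

For (2), apply Theorem 4.5(3) to $\varepsilon^{-1/(p-1)}t_j^{-1}u(z_j+r_jx)$. By (5.1), this function is defined in $D\cap\{x_n>h^{(j)}\}$. ∎

*Proof of Theorem 1.4.* Take $\xi=0$ and $b=|x|^{-\gamma}$. Since $\beta<n$, we have $b^q\in L^1(\Omega)$ and
$$-\Delta_pb=\gamma^{p-1}(n-\beta)\,b^q>0 .$$
Here $t_j=(3r_j)^{-\gamma}$, so $t_j^{p-1}r_j^{-p}=3^pt_j^q$. It follows that $g_k\ge cb^q\ge c_2w_k^q$ for some $c_2>0$.

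On $D_j$ we have
$$\omega_k\le3^p\|f_k^{(j)}\|_\infty|x|^{-\beta},\qquad \int_{D_j}\omega_k\,dx\le Cr_j^{n-\beta}\|f^{(j)}_k\|_\infty .$$
Choose $r_j$ so small that, for every $k$, $3^p\|f_k^{(j)}\|_\infty\le\Theta(3r_j)$ and the last integral is at most $2^{-j}$. Then $\omega_k\in L^1(\Omega)$, and $\omega_k$ satisfies the pointwise bound in (1).

Let $\lambda^{q-p+1}=c_2$ and $\varepsilon=\lambda^{p-1}$. By Lemma 5.1(1), the function $w=\lambda w_k\in L^q(\Omega)$ satisfies
$$-\Delta_pw\ge w^q+\varepsilon\omega_k .$$
Put $u_0=0$ and $u_{i+1}=P[\min(u_i^q+\varepsilon\omega_k,\ i)]$. These functions are continuous on $\overline\Omega$ and vanish on $\partial\Omega$. By comparison, $u_i\le u_{i+1}\le w$. Their data converge in $L^1(\Omega)$, so by (R3) the limit solves (1.1) with $\omega=\omega_k$. Thus $\omega_k\in\mathcal Z$.

Now suppose that $u\ge0$ is $p$-superharmonic and $-\Delta_pu\ge u^q+\varepsilon\sum_k\omega_k$ for some $\varepsilon>0$. Let $m_j=\inf_{B_j}u$. By (2.2),
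$$m_j^q\,r_j^n\le Cr_j^{n-p}m_j^{p-1},$$
that is, $m_j\le Cr_j^{-\gamma}$. But Lemma 5.1(2) gives $m_j\ge c\,\varepsilon^{1/(p-1)}j\,r_j^{-\gamma}$. This is impossible for large $j$. ∎

*Proof of Theorem 1.2.* If $q\le q_*$, Theorem 1.3 identifies $\mathcal Z$ with the set of finite measures such that $[\omega]<\infty$. This set is closed under addition.

Let $p=2$, and let $u_1,u_2$ solve (1.1) with data $\varepsilon_1\omega_1$ and $\varepsilon_2\omega_2$. By convexity, $w=(u_1+u_2)/2$ satisfies $w\ge G(w^q)+\varepsilon G(\omega_1+\omega_2)$ with $\varepsilon=\min(\varepsilon_1,\varepsilon_2)/2$. Monotone iteration gives a solution below $w$, so $\omega_1+\omega_2\in\mathcal Z$.

In the remaining case, Theorem 1.4 provides $\kappa$ elements of $\mathcal Z$ whose sum is not in $\mathcal Z$. ∎

*Proof of Theorem 1.5.* Take $b\equiv1$, so that $t_j=1$. Let $K_j$ be the image under $x\mapsto z_j+r_jx$ of the union of $\overline{2B_*}$ and the closed layers used at stage $j$. Then $K_j$ is a compact subset of $\Omega$ which contains $2B_j$, and every $\omega_k$ vanishes on $D_j\setminus K_j$.

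By scaling and (5.1), both $\int_{D_j}\omega_k\,dx$ and the $p$-capacity of $K_j$ relative to $\Omega$ are at most $C_jr_j^{n-p}$, where $C_j$ does not depend on $r_j$. Choose the radii so that $\sum_jC_jr_j^{n-p}<\infty$. Put
$$\sigma_0=\sum_jr_j^{-p}\chi_{B_j}\in L^1(\Omega).$$

By Lemma 5.1(1), $-\Delta_pw_k\ge\omega_k+\sigma_0$. Truncating the data and using comparison and (R3), we obtain
$$P(\omega_k+\sigma_0)\le w_k\le C,\qquad 1\le k\le\kappa. \tag{5.2}$$
On the other hand, Lemma 5.1(2) gives
$$\inf_{B_j}P(\omega_1+\dots+\omega_\kappa)\ge cj. \tag{5.3}$$
Let $k$ be the least index for which $P(\omega_1+\dots+\omega_k)$ is unbounded. Then $k\ge2$, and statement (1) holds with $f=\omega_1+\dots+\omega_{k-1}$ and $g=\omega_k$.

We turn to (2). The set $K=\bigcup_jK_j$ is relatively closed in $\Omega$ and has finite $p$-capacity. Let $v_0\in W_0^{1,p}(\Omega)$ be its capacitary potential, and let $\omega_0=-\Delta_pv_0$. Then $0\le v_0\le1$ and $v_0=1$ a.e. on $K$. The measure $\omega_0$ is finite, belongs to $W^{-1,p'}(\Omega)$, and vanishes on every $2B_j$. By (5.2) and (R1), the functions $\omega_1,\dots,\omega_\kappa$ also belong to $W^{-1,p'}(\Omega)$.

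Put $v_i=P(\omega_0+\dots+\omega_i)$. The sequence $(\inf_{B_j}v_i)_j$ is bounded for $i=0$, and by (5.3) it is unbounded for $i=\kappa$. Let $k\ge1$ now be the least index for which it is unbounded. Define
$$\omega=\omega_0+\dots+\omega_{k-1},\qquad v=P\omega=v_{k-1},\qquad \sigma=\frac{\omega_k+\sigma_0}{v^q}.$$
Since $v\ge v_0=1$ a.e. on $K$, we have $\sigma\in L^1(\Omega)$. The function $v$ is $p$-harmonic in $2B_j$. By the choice of $k$ and Harnack's inequality, $v\le C$ on $B_j$ uniformly in $j$. Hence
$$\sigma\ge c\,r_j^{-p}\quad\text{on }B_j. \tag{5.4}$$

Let $z=P(\sigma v^q)=P(\omega_k+\sigma_0)$. By (5.2), $z\in W_0^{1,p}(\Omega)$ and $z\le Cv$ a.e. on $K$. The datum of $z$ is a function which vanishes off $K$. Testing the equations for $z$ and $Cv$ with $(z-Cv)_+$ therefore shows that $z\le Cv$ in $\Omega$. This is (1.8).

Finally, suppose that $u\in L^q(\sigma\,dx)$ is a nonnegative renormalized solution of $-\Delta_pu=\sigma u^q+\varepsilon\omega$. The datum does not charge sets of $p$-capacity zero, so (R4) gives $u\ge\varepsilon^{1/(p-1)}v$. Then $\sigma u^q\ge\varepsilon^s\omega_k$, and another application of (R4) gives $u\ge c(\varepsilon)\,v_k$. Thus the sequence $m_j=\inf_{B_j}u$ is unbounded. But (5.4) and (2.2) give $m_j^q\le Cm_j^{p-1}$ with $C$ independent of $j$. Since $q>p-1$, this is a contradiction. ∎

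**Remark.** In this section the regularity of $\partial\Omega$ was needed for the construction only through (5.1). In particular, Theorems 1.4 and 1.5 hold in every bounded $C^1$ domain.
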